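\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\HFL}{\widehat{\mathit{HFL}}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Knot Floer homology and surjections of knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz and Marengon asked whether the rank of knot Floer homology is monotone under surjections of knot groups. We prove that it is whenever the target is an algebraic knot. For an arbitrary target we prove a stronger, quadratic inequality for the surjections given by symmetric unions with one twist region. Finally we use longitude Floer homology to show that the rank of the top group is not monotone, either under maps of degree one or under ribbon concordance.
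\end{abstract}

\maketitle

\section{Introduction and main results}

For a knot $K\subset S^3$ let $G(K)$ be its group, $g(K)$ its genus and $\Delta_K$ its Alexander polynomial. All Floer groups have coefficients in $\Z/2$, and we put
$$r(K)=\dim\HFK(K),\qquad r_{\rm top}(K)=\dim\HFK(K,g(K)).$$

If $G(K)$ surjects onto $G(J)$, then $\Delta_J$ divides $\Delta_K$ (see \cite{CF}). Knot Floer homology carries much more information than $\Delta_K$. For instance, Eftekhary \cite{Ef} identified the top group of the Whitehead double of a knot $C$ with the \emph{longitude Floer homology} $\HFL(C)$. This group is nonzero for every nontrivial $C$, although the double has trivial Alexander polynomial. It is not understood how this extra information is related to the knot group.

Juh\'asz and Marengon \cite{JM} asked whether a surjection $G(K)\to G(J)$ preserving the peripheral structure forces
\begin{equation}\label{eq:main}
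r(K)\geq r(J).
\end{equation}
Karakurt and Lidman \cite{KL} made the corresponding conjecture for maps of nonzero degree between homology spheres.

Rank inequalities of this kind are known for pinching along a torus \cite{HRW}, for satellites (see \cite{BHS}), and for ribbon concordances \cite{Ze}. These results use a specific geometric relation between the two spaces. If $J$ has thin knot Floer homology, then \eqref{eq:main} is immediate, since $r(J)=\det J$ divides $\det K$ and $\det K\leq r(K)$. The determinant is of little use for other targets. For example, the torus knot $T(p,q)$ has determinant one when $p$ and $q$ are odd.

Our first result puts no condition on the source knot or on the surjection. By an L-space knot we mean a knot with a positive L-space surgery.

\begin{thm}\label{thm:alg}
Suppose that $J$ or its mirror is one of the following:
\begin{enumerate}
\item a torus knot;
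\item the $(p,q)$-cable of a nontrivial L-space knot $C$, where $p\geq2$ and $q>p(2g(C)-1)+1$.
\end{enumerate}
If $G(K)$ surjects onto $G(J)$, then $r(K)\geq r(J)$. In particular this holds for every algebraic knot $J$.
\end{thm}

The proof uses only divisibility of Alexander polynomials, so it also gives:

\begin{cor}\label{cor:conc}
A torus knot has the smallest knot Floer rank in its algebraic concordance class.
\end{cor}

Next we allow any target, including those with trivial Alexander polynomial, and restrict the source. Position $J\#-J$ so that it is invariant under the reflection $\rho$ in a sphere which meets it in two points and separates the summands. Let $c$ be a $\rho$-invariant unknot, disjoint from the knot and meeting the sphere transversely in two points. Let $J_{c,n}$ be the result of applying $n$ full twists along $c$. Every symmetric union with a single twist region and an even number of half twists is of this form \cite{KT,La}.

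\begin{thm}\label{thm:sym}
For every $J$, $c$ and $n$, the group $G(J_{c,n})$ surjects onto $G(J)$, and
$$r(J_{c,n})\geq r(J)^2.$$
\end{thm}

In the last part of the paper we turn to the top group. If $G(K)$ surjects onto $G(J)$ and $K$ is fibered, then $J$ is fibered, because the commutator subgroup of $G(J)$ is then finitely generated. By \cite{Gh,Ni2} this says that $r_{\rm top}(K)=1$ implies $r_{\rm top}(J)=1$, which suggests that $r_{\rm top}$ might be monotone as well. We show that it is not, by extending Eftekhary's formula to a larger family of patterns.

\begin{thm}\label{thm:top}
For every $n\geq1$ there is a pattern $P_n$ of winding number zero with the following properties.
\begin{enumerate}
\item For the unknot $U$, the knot $P_n(U)$ is a twist knot with $r_{\rm top}(P_n(U))=n$.
\item For every nontrivial knot $C$, the satellite $P_n(C)$ has genus two and
$$\HFK(P_n(C),2)\simeq\HFL(C).$$
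\end{enumerate}
\end{thm}

\begin{cor}\label{cor:top}
For every $n$ there is a degree one map from the exterior of a knot with $r_{\rm top}=4$ to the exterior of a knot with $r_{\rm top}=n$. Moreover, there is a constant $N$ such that for every $n$ there is a ribbon concordance from a knot with $r_{\rm top}=n$ to a knot with $r_{\rm top}=N$.
\end{cor}

Here a ribbon concordance from $J$ to $K$ is built from $J$ by births and saddles, as in \cite{Ze}.

These results answer the question of Juh\'asz and Marengon only in part. We neither prove nor disprove \eqref{eq:main} for a general pair of knots.

\section{Multiples of a torus knot polynomial}

For $F\in\Z[t,t^{-1}]$ let $\|F\|$ be the sum of the absolute values of the coefficients. Since $\Delta_K$ is the graded Euler characteristic of $\HFK(K)$ \cite{OS-knot,Ra}, we have
\begin{equation}\label{eq:euler}
r(K)\geq\|\Delta_K\|.
\end{equation}
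In general a multiple of a polynomial may have smaller norm than the polynomial itself. We show that for torus knots the condition $F(1)=\pm1$ prevents this.

Fix coprime integers $p,q\geq2$, and let
$$\Delta_{p,q}(t)=\frac{(1-t)(1-t^{pq})}{(1-t^p)(1-t^q)}$$
be the Alexander polynomial of $T(p,q)$. With $\N=\{0,1,2,\ldots\}$ we have
$$\frac{\Delta_{p,q}(t)}{1-t}=\sum_{s\in\Gamma}t^s,\qquad
\Gamma=\bigsqcup_{j=0}^{p-1}(jq+p\N).$$
For $w\in\Z$ define
$$D(w)=|\Gamma\sd(\Gamma+w)|,$$
where $\triangle$ denotes the symmetric difference. Then $D(1)=\|\Delta_{p,q}\|$. The triangle inequality for symmetric differences gives
\begin{equation}\label{eq:subadd}
D(w+w')\leq D(w)+D(w').
\end{equation}

\begin{lem}\label{lem:D}
If $0\leq\alpha\leq p$ and $0\leq\beta\leq q$ are integers, then
$$D(q\alpha-p\beta)=\alpha(q-\beta)+\beta(p-\alpha).$$
\end{lem}

\begin{proof}
We compare $\Gamma$ and its translate in each residue class modulo $p$. There are $p-\alpha$ indices $j$ with $j+\alpha<p$. For these the ray $jq+p\N$ is carried to
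$$(j+\alpha)q+p(\N-\beta),$$
which differs from the corresponding ray of $\Gamma$ in $\beta$ elements. For the other $\alpha$ indices it is carried to
$$(j+\alpha-p)q+p(\N+q-\beta),$$
which differs from the corresponding ray in $q-\beta$ elements.
\end{proof}

\begin{prop}\label{prop:length}
If $F\in\Z[t,t^{-1}]$ is divisible by $\Delta_{p,q}$ and $F(1)=\pm1$, then
$$\|F\|\geq\|\Delta_{p,q}\|.$$
\end{prop}

\begin{proof}
We may assume $F(1)=1$. For $n\in\Z/pq$ let $\Phi(n)$ be the sum of the coefficients of $F$ in the degrees congruent to $n$. Then
$$\sum_n\Phi(n)=1,\qquad \sum_n|\Phi(n)|\leq\|F\|.$$

The first step is familiar from the theory of vanishing sums of roots of unity (cf.\ \cite{LL}). Since $1-t^{pq}$ divides $(1-t^p)(1-t^q)F$, we have
$$\Phi(n)-\Phi(n-p)-\Phi(n-q)+\Phi(n-p-q)=0.$$
Write $n=xq+yp$ with $(x,y)\in\Z/p\times\Z/q$. The relation says that $\Phi(x,y)-\Phi(x-1,y)$ does not depend on $y$. Hence
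$$\Phi(x,y)=u(x)-v(y)$$
for the integer valued functions $u(x)=\Phi(x,0)$ and $v(y)=\Phi(0,0)-\Phi(0,y)$.

Now decompose $u$ and $v$ into layers. For $k\in\Z$ let $u_k$ and $v_k$ be the indicator functions of $\{u\geq k\}$ and $\{v\geq k\}$, and let $\alpha_k$ and $\beta_k$ be the sizes of these two sets. For fixed $(x,y)$, the nonzero numbers among the $u_k(x)-v_k(y)$ all have the same sign, and their sum is $u(x)-v(y)$. Thus
$$\Phi(x,y)=\sum_k\big(u_k(x)-v_k(y)\big),\qquad
|\Phi(x,y)|=\sum_k|u_k(x)-v_k(y)|.$$
Put $w_k=q\alpha_k-p\beta_k$, which vanishes for $|k|$ large. Summing the first identity over $(x,y)$ gives $\sum_kw_k=1$. Summing the second and using Lemma~\ref{lem:D} gives
$$\sum_n|\Phi(n)|=\sum_k\big(\alpha_k(q-\beta_k)+\beta_k(p-\alpha_k)\big)=\sum_kD(w_k).$$
By \eqref{eq:subadd} the last sum is at least $D(1)=\|\Delta_{p,q}\|$.
\end{proof}

\begin{remark}
The hypothesis on $F(1)$ is needed, since $\Delta_{p,q}$ divides $1-t^{pq}$.
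\end{remark}

\section{Algebraic knots; rank computation}

We use two facts about L-space knots.

First, by \cite{OS-lens} an L-space knot $C$ of genus $g$ has $r(C)=\|\Delta_C\|$, and the nonzero coefficients of $\Delta_C$ are $\pm1$ and alternate in sign. Normalize $\Delta_C$ to be a polynomial of degree $2g$ with constant term $1$. Then
$$\frac{\Delta_C(t)}{1-t}=\sum_{s\in S}t^s$$
for a set $S\subset\N$ containing every integer $\geq2g$.

Second, positive torus knots are L-space knots, and by \cite{He} so is the $(p,q)$-cable of $C$ when $q\geq p(2g-1)$.

The next lemma can also be obtained from the cabling formula of \cite{HW}. We give a direct proof.

\begin{lem}\label{lem:cable}
Let $J$ be the $(p,q)$-cable of a nontrivial L-space knot $C$ of genus $g$, with $p\geq2$ and $q>p(2g-1)+1$. Then $r(J)=\|\Delta_{p,q}\|$.
\end{lem}

\begin{proof}
Since $\Delta_J(t)=\Delta_C(t^p)\Delta_{p,q}(t)$, we have
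$$\frac{\Delta_J(t)}{1-t}=\sum_{s\in S'}t^s,\qquad S'=\bigsqcup_{j=0}^{p-1}(jq+pS).$$
As $J$ is an L-space knot, $r(J)=|S'\sd(S'+1)|$. Write $1=aq-bp$ with $0<a<p$ and $0<b<q$. Comparing residue classes as in Lemma~\ref{lem:D} gives
$$r(J)=(p-a)\,|S\sd(S+b)|+a\,|S\sd(S+q-b)|.$$
Both shifts are at least $2g$, because
$$b=\frac{aq-1}{p}\geq\frac{q-1}{p}>2g-1,\qquad
q-b=\frac{(p-a)q+1}{p}>2g-1.$$
If $k\geq 2g$, then $S+k\subset S$. So $S$ meets every residue class modulo $k$ in a ray, and $|S\sd(S+k)|=k$. Therefore
$$r(J)=(p-a)b+a(q-b)=D(1)=\|\Delta_{p,q}\|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Mirroring changes neither $G(J)$ nor $r(J)$, and there is nothing to prove for the unknot. So in both cases we have coprime $p,q\geq2$ such that $\Delta_{p,q}$ divides $\Delta_J$ and $r(J)=\|\Delta_{p,q}\|$. The surjection implies that $\Delta_{p,q}$ divides $\Delta_K$. Since $\Delta_K(1)=\pm1$, inequality \eqref{eq:euler} and Proposition~\ref{prop:length} give
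$$r(K)\geq\|\Delta_K\|\geq\|\Delta_{p,q}\|=r(J).$$

It remains to see that algebraic knots are covered. Such a knot is the last term of a sequence $C_1,\ldots,C_m$, where $C_1=T(p_1,q_1)$ and $C_i$ is the $(p_i,q_i)$-cable of $C_{i-1}$. Here $p_i\geq2$ and $q_i>p_ip_{i-1}q_{i-1}$ (see \cite{EN}).

We claim that $C_i$ is an L-space knot with $2g(C_i)<p_iq_i$. This is clear for $i=1$. If it holds for $i-1$, then $q_i>2p_ig(C_{i-1})$. So $C_i$ is an L-space knot of the type (2) in the theorem, and
$$2g(C_i)=2p_ig(C_{i-1})+(p_i-1)(q_i-1)<q_i+(p_i-1)(q_i-1)<p_iq_i.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
If $K$ is algebraically concordant to $T(p,\pm q)$, then up to a unit $\Delta_K\Delta_{p,q}$ has the form $f(t)f(t^{-1})$. Each cyclotomic polynomial occurs in such a product with even multiplicity. Since $\Delta_{p,q}$ is a product of distinct cyclotomic polynomials, it divides $\Delta_K$. Now apply \eqref{eq:euler} and Proposition~\ref{prop:length}.
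\end{proof}

\section{Twisting and symmetric unions}

When $\Delta_J=1$ the Euler characteristic gives no information, and we use an exact sequence instead.

\begin{prop}\label{prop:convex}
Let $c$ be an unknot in the complement of a knot $K$, with linking number zero, and let $K_n$ be obtained from $K$ by $n$ full twists along $c$. Then
$$2\,r(K_n)\leq r(K_{n-1})+r(K_{n+1})\qquad\text{for all }n\in\Z.$$
\end{prop}

\begin{proof}
Let $M$ be the exterior of $K_n$ with two meridional sutures, so that $\SFH(M)\simeq\HFK(K_n)$. Choose a closure $(Y,R)$ of $M$ in the sense of \cite{KM}, with $R$ of genus at least two. Thus $Y$ is a closed manifold containing $M$, and $R$ is a closed surface disjoint from the interior of $M$. Lekili \cite{Le} showed that
$$\SFH(M)\simeq\HF^+(Y|R).$$
Here the right hand side is the sum of the groups $\HF^+(Y,\mathfrak s)$ with $\langle c_1(\mathfrak s),[R]\rangle=2g(R)-2$.

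The circle $c$ is null-homologous in $M$. The manifolds $Y_{-1}(c)$ and $Y_{1}(c)$, with the same surface $R$, are closures of the exteriors of $K_{n+1}$ and $K_{n-1}$.

For a null-homologous knot $c\subset Y$, an integer $k$ and $m>0$, the integer surgery sequence of \cite[Theorem~3.1]{OS-int} reads
$$\cdots\to\HF^+(Y_k(c))\to\HF^+(Y_{k+m}(c))\to\bigoplus^m\HF^+(Y)\to\cdots.$$
Since $R$ is disjoint from $c$, its maps preserve the value of the first Chern class on $R$. Take $k=-1$ and $m=2$, and restrict to the value $2g(R)-2$. The three groups then have dimensions $r(K_{n+1})$, $r(K_{n-1})$ and $2r(K_n)$. Exactness gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $X$ be the exterior of $J\#-J$. The quotient $X/\rho$ is the exterior of $J$. The folding map $X\to X/\rho$ is surjective on fundamental groups and takes meridians to meridians.

The circle $c$ folds onto an arc, so it is null-homotopic in $X/\rho$. In particular it has linking number zero with $J\#-J$. It follows that the surjection
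$$\pi_1(X-c)\to\pi_1(X)\to G(J)$$
kills both the meridian and the longitude of $c$. It therefore descends to a surjection $G(J_{c,n})\to G(J)$ for every $n$.

By Proposition~\ref{prop:convex} the function $f(n)=r(J_{c,n})$ is convex. The reflection $\rho$ preserves the link $(J\#-J)\cup c$ and reverses the orientation of $S^3$. Hence $J_{c,-n}$ is the mirror of $J_{c,n}$, and $f$ is even. An even convex function takes its minimum at zero. By the K\"unneth formula \cite{OS-knot},
$$f(n)\geq f(0)=r(J\#-J)=r(J)^2.\qedhere$$
\end{proof}

\begin{remark}
Suppose that an unknot $c$ is null-homotopic in the exterior of a knot $J$. Then the group of each twisted knot $J_n$ surjects onto $G(J)$. Proposition~\ref{prop:convex} shows that $r(J_n)\geq r(J)$ holds for all $n\geq0$ or for all $n\leq0$. Without a symmetry, the argument does not give both signs.
\end{remark}

\section{A Seifert surface for the generalized double}

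The Whitehead double of $C$ bounds the plumbing of a Hopf band with the annulus $A_C$ whose core is $C$ and whose framing is zero. We replace the Hopf band by a general fiber surface.

Let $F$ be the fiber surface of a fibered link with two components, and let $a\subset F$ be a properly embedded arc joining them. Let $\Sigma_C$ be the plumbing of $F$ and $A_C$ along a square neighborhood $N(a)$ of $a$. Thus $\Sigma_C$ is the union of $F$ and an untwisted band tied into the knot $C$, and its boundary is connected.

Tying the band into $C$ is a satellite operation along a small circle around the band. So there is a pattern $P=P_{F,a}$ of winding number zero with
$$P(C)=\partial\Sigma_C.$$

\begin{lem}\label{lem:unknot}
The knot $P(U)$ is the boundary of the surface obtained by cutting $F$ along $a$.
\end{lem}

\begin{proof}
When $C=U$, the band is a copy of $N(a)$ pushed off to one side of $F$ and attached along the two sides of $N(a)$ which lie in $\partial F$. Push the two long edges of the band back down to the other two sides of $N(a)$. This isotopy carries $\partial\Sigma_U$ to the boundary of $F-N(a)$.
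\end{proof}

We now choose $F$ and $a$. Let $\Pi_n$ be the pretzel surface formed by two disks and three bands, with $1$, $-1$ and $n-1$ full twists respectively. It is a pair of pants bounded by the pretzel link $(2,-2,2n-2)$, and it is a fiber surface for every $n$ \cite{Ga}. Plumb a Hopf band onto $\Pi_n$ along the cocore of the third band. By \cite{St} the result $F_n$ is again a fiber surface. It has Euler characteristic $-2$ and two boundary components.

Let $a_n$ be the cocore of the second band. Cutting $F_n$ along $a_n$ leaves the plumbing of a Hopf band and an unknotted annulus with $n$ full twists. This surface has connected boundary, so $a_n$ joins the two components of $\partial F_n$. We define
$$P_n=P_{F_n,a_n}.$$

\section{Generalized double; homology computation}

For a Seifert surface $R$ let $S^3(R)$ be the complementary sutured manifold. We recall two results of Juh\'asz \cite{Ju}; for the second see also \cite{Ni1}.
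\begin{enumerate}
\item If $\partial R$ is a knot, then $\SFH(S^3(R))\simeq\HFK(\partial R,g(R))$.
\item If $R$ is a Murasugi sum of $R_1$ and $R_2$, then
$$\SFH(S^3(R))\simeq\SFH(S^3(R_1))\otimes\SFH(S^3(R_2)).$$
\end{enumerate}

\begin{prop}\label{prop:double}
For every $F$ and $a$ as above and every nontrivial knot $C$, the knot $P_{F,a}(C)$ has genus $g(\Sigma_C)$, and its top knot Floer group is isomorphic to $\HFL(C)$.
\end{prop}

\begin{proof}
The sutured manifold $S^3(F)$ is a product, so its Floer homology has dimension one. The two results above give
$$\HFK\big(P_{F,a}(C),g(\Sigma_C)\big)\simeq\SFH(S^3(A_C)).$$
Now $S^3(A_C)$ is the exterior of $C$ with two sutures along the Seifert longitude. Its sutured Floer homology is the knot Floer homology of the core of the zero surgery on $C$, which is $\HFL(C)$. By \cite{Ef} this group is nonzero. Since $\HFK$ vanishes above the genus, $\Sigma_C$ has minimal genus.
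\end{proof}

When $F$ is a Hopf band this is the ungraded form of Eftekhary's theorem on Whitehead doubles.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By Lemma~\ref{lem:unknot}, the knot $P_n(U)$ bounds the plumbing of a Hopf band and an unknotted annulus with $n$ full twists. So it is a twist knot of genus one. Its Seifert matrix is triangular with diagonal entries $\pm1$ and $\pm n$, so its Alexander polynomial has leading coefficient $\pm n$. Twist knots are alternating, and hence $r_{\rm top}(P_n(U))=n$ by \cite{OS-alt}.

For the pattern $P_n$ the surface $\Sigma_C$ has Euler characteristic $-3$, so its genus is two. Part (2) now follows from Proposition~\ref{prop:double}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
The exterior of $C$ admits a degree one map to the exterior of the unknot which is a homeomorphism on the boundary and preserves the meridian and the longitude. Extending it by the identity gives a degree one map from the exterior of $P_n(C)$ to that of $P_n(U)$. If $C$ is a trefoil, then $\dim\HFL(C)=4$ by the computation for $T(2,3)$ in \cite{Ef}. This proves the first statement.

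For the second, fix a nontrivial ribbon knot $C$ and put $N=\dim\HFL(C)$. Applying $P_n$ to a ribbon concordance from $U$ to $C$ gives a ribbon concordance from $P_n(U)$ to $P_n(C)$. These two knots have $r_{\rm top}$ equal to $n$ and $N$ respectively.
\end{proof}

\begin{remark}
In these examples the genus drops from two to one, and Corollary~\ref{cor:top} does not contradict \eqref{eq:main}. It shows that a proof of \eqref{eq:main} cannot proceed by comparing the top groups of the two knots.
\end{remark}

\end{document}
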